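\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\f}{\mathbf{F}}
\newcommand{\PD}{\textsc{minPD}}
\newcommand{\SPD}{\textsc{sumPD}}
\newcommand{\Sum}{\textsc{Sum}}
\newcommand{\Min}{\textsc{Min}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{A short proof for Diverse-$k$-SAT:\\ sampling near every satisfying assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austrin, Bercea, Goswami, Limaye and Srinivasan (ICALP 2025) proved that $s$
approximately maximally dispersed solutions of a $k$-CNF formula can be found in
$\poly(s)$ times the running time of the PPZ algorithm or of Sch\"oning's
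algorithm. We give a short, self-contained proof of this theorem, with the same
or better approximation factors and running times.

The proof shows that both algorithms land near \emph{any prescribed} solution.
For PPZ, one induction on the number of variables replaces the isoperimetric
analysis and gives geometric sampling for distances and for sums of distances at
once. For Sch\"oning's algorithm, we read the random walk backwards. Passing to
a random subcube then turns additive error into relative error, for both
algorithms and at no cost in the exponent. The same reduction gives
bi-approximations for diverse solutions to optimization problems.
\end{abstract}

\section{Introduction}

How much harder is it to find many far-apart solutions of a $k$-CNF formula than
to find one? For two solutions this is the \emph{diameter} problem, which
Crescenzi and Rossi~\cite{CR02} showed to be hard already for $k=2$, and for
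which Angelsmark and Thapper~\cite{AT04} gave exact algorithms. For more
solutions it is the \emph{dispersion} problem, studied in the SAT community by
Nadel~\cite{Nad11}. The dispersion of a multiset $S\subseteq\cube$ is measured by
$\PD(S)$, the minimum of its pairwise Hamming distances, or by $\SPD(S)$, their
sum over unordered pairs.

\medskip\noindent\textbf{PPZ and Sch\"oning's algorithms.}
One solution can be found in time $O^*(2^{(1-1/k)n})$ by the algorithm of
Paturi, Pudl\'ak and Zane~\cite{PPZ}, and in time $O^*((2-2/k)^n)$ by that of
Sch\"oning~\cite{Sch02}. Here $k$ is a constant and $O^*$ hides factors
polynomial in the number $n$ of variables. Austrin, Bercea, Goswami, Limaye and
Srinivasan~\cite{ABGLS} showed that approximate dispersion costs little more.

\begin{center}\textbf{Main result of \cite{ABGLS}, informal}\end{center}
\noindent\fbox{\parbox{0.98\textwidth}{Both measures of dispersion of $s$
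solutions can be approximated within $\poly(s)$ times either of these running
times. For several NP-hard optimization problems, $s$ nearly optimal solutions
with approximately maximum dispersion can be found in time
$\poly(s)\,O^*(\gamma^n)$ with $\gamma<2$.}}

\medskip
We give a simpler proof of this result. The only earlier proof we know is the
original one. Later work treats parameterized versions~\cite{MMR24}, and
Max-CSPs and the local lemma regime~\cite{GS26}; the latter paper reuses the
local search analysis of~\cite{ABGLS}. Preprints of October 2026 announce
subexponential algorithms for $3$-SAT (see~\cite{Maj26} for an account). We do
not use them, and we do not claim that the running times here are the best
available.

\subsection{Main Technical Lemmata}

Write $\Omega\subseteq\cube$ for the set of \emph{solutions}, always assumed
nonempty. In Lemmas~\ref{lem:ppz} and~\ref{lem:walk} it is the set of satisfying
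assignments of a $k$-CNF formula $\f$. Let $d$ be the Hamming distance and $|z|$
the Hamming weight, and put $d(S,z)=\sum_{a\in S}d(a,z)$ for a multiset $S$. For
$w\in\mathbb{R}_{\ge0}^n$, put $\|w\|=\sum_iw_i$ and
$d_w(x,y)=\sum_{i:\,x_i\ne y_i}w_i$.

\begin{lemma}[PPZ lands near every solution]\label{lem:ppz}
Let $p=\frac12\cdot2^{-(1-1/k)n}$. With probability at least $p$, one iteration
of PPZ outputs:
\begin{enumerate}
\item[(a)] for any fixed $z^*\in\Omega$ and $w\in\mathbb{R}_{\ge0}^n$, a solution
$z$ with $d_w(z,z^*)\le\|w\|/k$;
\item[(b)] for any fixed multiset $S\subseteq\cube$, a solution $z$ with
$d(S,z)\ge(1-1/k)\max_{z'\in\Omega}d(S,z')$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Sch\"oning's walk stays near its target]\label{lem:walk}
Let $k\ge3$, $z^*\in\Omega$ and $d(y,z^*)=t$. With probability at least
$(k-1)^{-t}/(12t+2)$, the walk from $y$ stops within $6t$ steps at a solution at
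distance at most $t$ from $z^*$.
\end{lemma}

Each of these lemmas yields an algorithm of the following kind.

\begin{definition}
Let $\gamma>1$. A \emph{$(\gamma,\varepsilon)$-sampler} for $\Omega$ takes a
subcube $Q\subseteq\cube$ of dimension $m$ and prints a list of solutions in time
$O^*(\gamma^m)$. For each fixed $z^*\in\Omega\cap Q$, with probability at least
$1/2$ the list contains some $z$ with $d(z,z^*)\le\varepsilon m$.
\end{definition}

\begin{lemma}[From additive to relative error]\label{lem:anchor}
Suppose $\Omega$ has a $(\gamma,\varepsilon)$-sampler, and let
$\delta=\varepsilon\gamma/(\gamma-1)$. Given a nonempty set $A\subseteq\cube$ of
\emph{anchors}, one can print a list of solutions in time $O^*(|A|\gamma^n)$ such
that, for each fixed $z^*\in\Omega$, with probability at least $1-2^{-4n}$ the
list contains some $z$ with
\[
(1-\delta)\,d(a,z^*)\le d(a,z)\le(1+\delta)\,d(a,z^*)\qquad\text{for all }a\in A.
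\]
\end{lemma}

\subsection{Results on Diameter and Dispersion}

For $s\ge2$ and $0\le\delta<1$, let
$\rho(\delta,s)=\bigl(\frac{1+\delta}{1-\delta}+\frac2s\bigr)^{-1}$. We consider
two tasks.
\begin{description}
\item[$\Sum(\delta)$.] Find a multiset of $s$ solutions whose $\SPD$ is at least
$\rho(\delta,s)$ times the maximum. For $s=2$ this is a
$\frac12(1-\delta)$-approximation of the diameter.
\item[$\Min(\delta)$.] Given $0\le W_1\le W_2$ such that at least $s$ solutions
have weight in $[W_1,W_2]$, let $\Delta$ be the largest $\PD$ of $s$ such
solutions. Find $s$ solutions with weights in $[(1-\delta)W_1,(1+\delta)W_2]$
whose $\PD$ is at least $\frac12(1-\delta)\Delta$. The interval $[0,n]$ gives
ordinary min-dispersion.
\end{description}
The algorithms below succeed with probability $1-o(1)$ and use $\poly(n,s)$
space. With $H$ the binary entropy, define for $c>1$
\[
\gamma_c(\tau)=2^{1-H(\tau)}c^{\tau},\qquad 0<\tau\le\tfrac1{c+1}.
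\]
The derivative of $\ln\gamma_c$ is $\ln\frac{c\tau}{1-\tau}$, so on this interval
$\gamma_c$ decreases from $2$ to $2c/(c+1)$.

\begin{theorem}[PPZ]\label{thm:ppz}
For $k$-CNF formulas, time $O^*(s^3\,2^{(1-1/k)n})$ suffices for $\Sum(1/k)$ when
$k\ge2$, and for $\Min(\delta)$ with $\delta=1/\bigl(k(1-2^{1/k-1})\bigr)$ when
$k\ge3$.
\end{theorem}

\begin{theorem}[Sch\"oning]\label{thm:sch}
Let $k\ge3$ and $0<\tau\le1/k$, and suppose $\delta=2\tau\frac{k-1}{k-2}<1$. For
$k$-CNF formulas, time $O^*(s^3\gamma_{k-1}(\tau)^n)$ suffices for both
$\Sum(\delta)$ and $\Min(\delta)$. For $\tau=1/k$ this time is
$O^*(s^3(2-2/k)^n)$.
\end{theorem}

Table~\ref{tab} compares these statements with those of~\cite{ABGLS}.
Section~\ref{sec:compare} checks the comparison, including the trade-off between
time and accuracy.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
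\toprule
In \cite{ABGLS} & Quantity & There & Here\\
\midrule
Lemma 1 & PPZ, success probability & $\frac1{2n}2^{-(1-1/k)n}$ & $\frac12 2^{-(1-1/k)n}$\\
Theorem 4 & PPZ, factor for diameter & $\frac12(1-\frac1k)$ & $\frac12(1-\frac1k)$\\
Theorem 6 & PPZ, factor for $\SPD$ & $(1-\frac4{k-3})(1-\frac2{s+2})$ & $\ge(1-\frac2{k+1})(1-\frac2{s+2})$\\
Theorem 7 & PPZ, $\delta$ for $\PD$ & $\frac1{kH^{-1}(1-1/k)}$ & $\frac1{k(1-2^{1/k-1})}$\\
Lemma 2, Theorems 5, 8 & Sch\"oning, $\delta$ & $\frac{4(k-1)}{(k-2)^2}$ & $\frac{2(k-1)}{k(k-2)}$\\
\bottomrule
\end{tabular}
\caption{The main statements of \cite{ABGLS}, numbered as in the arXiv version.
Smaller $\delta$ is better.}\label{tab}
\end{table}

\subsection{Generalizations and applications}

Identify subsets of $[n]$ with points of $\cube$, and let $\Omega$ be the family
of feasible sets of an optimization problem. Following Fomin, Gaspers, Lokshtanov
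and Saurabh~\cite{FGLS}, an \emph{extension algorithm with base $c$} takes $y$ and
$t$ and, in time $O^*(c^t)$, finds a feasible $z\supseteq y$ with
$|z\setminus y|\le t$ if there is one.

\begin{theorem}[Bi-approximations]\label{thm:bi}
Suppose that $\Omega$ is the solution set of a $k$-CNF formula, or that it is
closed under supersets and has an extension algorithm with base $c>1$. Let $\OPT$
be the minimum size of a feasible set, and suppose at least $s$ sets attain it.
For each $\eta\in(0,1)$ there is $\gamma<2$, depending only on $\eta$ and $k$ or
$c$, such that in time $O^*(s^3\gamma^n)$ one can find $s$ feasible sets of size
at most $(1+\eta)\OPT$ whose $\PD$ is at least $\frac12(1-\eta)$ times that of any
$s$ optimal sets. The same holds for maximization, with sizes at least
$(1-\eta)\OPT$.
\end{theorem}

\subsection{Technical Overview}

\noindent\textbf{PPZ.}
The proof in~\cite{ABGLS} cuts $\Omega$ into layers by distance from a point. It
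bounds the edges between layers and uses the edge-isoperimetric inequality to
show that the layers grow. It then repeats the argument for sums of distances. We
instead fix the solution $z^*$ that we want to approach. If $z^*$ has few
neighboring solutions, PPZ is likely to output $z^*$ itself. Otherwise we freeze
$k$ coordinates in two ways, which loses a factor $2$ and gains a factor $2$. This
is a local version of the induction by which~\cite{PPZ} prove
$\sum_{z\in\Omega}2^{-\deg(z)}\ge1$.

\medskip\noindent\textbf{Anchoring.}
To get relative error, \cite{ABGLS} search Hamming balls exhaustively in the case
of PPZ. In the case of Sch\"oning's algorithm they start the walk in an annulus
around an anchor and maximize a ratio of binomial coefficients over its radius.
We keep their anchors, including the anchor $\mathbf0$ for controlling weights,
but replace both arguments by Lemma~\ref{lem:anchor}. Its proof fixes random
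coordinates for as long as this is cheaper than leaving them free, an idea taken
from monotone local search~\cite{FGLS}.

\medskip\noindent\textbf{The remaining steps.}
The comparison of the walk with a biased walk on the integers is
Sch\"oning's~\cite{Sch02}, and reversing time is a classical device for such
walks. As in~\cite{ABGLS}, the selection of $s$ points follows
Gonzalez~\cite{Gon85} for $\PD$ and Cevallos, Eisenbrand and
Zenklusen~\cite{CEZ19} for $\SPD$. A slightly sharper inequality lets us drop the
greedy phase that~\cite{ABGLS} need for $\SPD$.

\subsection{Organization of the paper}

Sections~\ref{sec:ppz} and~\ref{sec:sch} prove Lemmas~\ref{lem:ppz}
and~\ref{lem:walk}. Section~\ref{sec:disp} proves Lemma~\ref{lem:anchor} and
Theorems~\ref{thm:ppz} and~\ref{thm:sch}. Section~\ref{sec:app} treats
optimization problems. We do not revisit the exact algorithms or the other side
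results of~\cite{ABGLS}.

\section{Geometric sampling by PPZ}\label{sec:ppz}

An iteration of PPZ sets the variables in a uniformly random order. If, after the
earlier values are substituted, some clause consists of a single literal of the
current variable, then the variable is \emph{forced} and is set to satisfy such a
clause. Otherwise it is set by a fair coin.

Let $\deg(z)$ be the number of points of $\Omega$ at distance $1$ from $z$. The
Satisfiability Coding Lemma~\cite{PPZ} says that for every $z\in\Omega$,
\begin{equation}\label{eq:scl}
\Pr[\text{the iteration outputs }z]\ \ge\ 2^{-(1-1/k)n}\cdot2^{-\deg(z)/k}.
\end{equation}
We recall its proof. For each of the $n-\deg(z)$ variables whose flip takes $z$
out of $\Omega$, some clause is satisfied by $z$ only through that variable. With
probability at least $1/k$ the variable comes last in this clause, and it is then
forced in the run that produces $z$. If the order forces $f$ variables in this
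run, then $z$ is output with probability $2^{f-n}$. Since
$\mathbb{E}f\ge(n-\deg(z))/k$, Jensen's inequality gives~\eqref{eq:scl}.

The next lemma is the heart of the proof. It holds for every subset of the cube.

\begin{lemma}[Local counting]\label{lem:count}
Let $z^*\in\Omega\subseteq\cube$ and $w\in\mathbb{R}_{\ge0}^n$. Then
\[
\sum_{z\in\Omega:\ d_w(z,z^*)\le\|w\|/k}2^{-\deg(z)/k}\ \ge\ \frac12 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $\deg(z^*)\le k$, which includes the case $n\le k$,
the term $z=z^*$ is enough.

Otherwise choose a set $I$ of $k$ coordinates such that flipping any one of them
in $z^*$ gives a point of $\Omega$. Let $i\in I$ have the least weight, so that
$w_i\le w(I)/k$, where $w(I)=\sum_{j\in I}w_j$. Put $z^0=z^*$, and let
$z^1\in\Omega$ be $z^*$ with coordinate $i$ flipped. For $b\in\{0,1\}$, let
$\Omega_b$ consist of the points of $\Omega$ that agree with $z^b$ on $I$. We view
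it as a subset of the cube on $[n]\setminus I$, with degrees $\deg_b$. By
induction,
\[
\sum_{z\in\Omega_b:\ d_w(z,z^b)\le(\|w\|-w(I))/k}2^{-\deg_b(z)/k}\ \ge\ \frac12 .
\]
Every $z$ in this sum has $d_w(z,z^*)\le w_i+d_w(z,z^b)\le\|w\|/k$ and
$\deg(z)\le\deg_b(z)+k$. So each of the disjoint sets $\Omega_0$ and $\Omega_1$
contributes at least $1/4$ to the sum in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ppz}]
For (a), sum~\eqref{eq:scl} over the points in Lemma~\ref{lem:count}. For (b), let
$z^*\in\Omega$ maximize $d(S,\cdot)$, and let $w_i$ be the number of points of $S$
that differ from $z^*$ in coordinate $i$. Then $\|w\|=d(S,z^*)$, and flipping
coordinate $i$ away from $z^*_i$ lowers $d(S,\cdot)$ by at most $w_i$. Hence
$d(S,z)\ge d(S,z^*)-d_w(z,z^*)$, and (b) follows from (a).
\end{proof}

Given a subcube $Q$ of dimension $m$, substitute its fixed coordinates into $\f$,
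run $\lceil2\cdot2^{(1-1/k)m}\rceil$ iterations of PPZ, and print all solutions
found. By part (a) with $w=(1,\dots,1)$, this is a
\emph{$(2^{1-1/k},1/k)$-sampler}.

\section{Local search near a target: Sch\"oning's algorithm}\label{sec:sch}

Pad each clause to exactly $k$ literals by repeating literals. Sch\"oning's walk
stops if the current assignment is a solution. Otherwise it picks the first
violated clause, picks one of its $k$ positions uniformly, and flips the variable
there.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
In each clause, mark one position whose literal is true under $z^*$. Call a step
\emph{good} if it picks the marked position and \emph{bad} otherwise. A good step
lowers the distance to $z^*$ by one, and a bad step raises it by at most one.
Steps are good independently with probability $1/k$. After the walk stops, we
continue this sequence of good and bad steps with independent coins.

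Let $X_j$ be the number of good steps minus the number of bad steps among the
first $j$. Until the walk stops, its distance from $z^*$ after $j$ steps is at
most $t-X_j$. Let $E_N$ be the event that $X_N=t$ and $X_j\ge0$ for all $j\le N$.
On $E_N$ the walk stops within $N$ steps, at distance at most $t$ from $z^*$.

Let $T$ be the first time at which $X_T=-t$. The drift of $X$ is $-(1-2/k)$, so
$\mathbb{E}T=t/(1-2/k)\le3t$ and $\Pr[T\le6t]\ge1/2$. Hence
$\Pr[T=N]\ge1/(12t+2)$ for some $N\in\{0,\dots,6t\}$. Take a sequence of $N$ steps
with $T=N$, read it backwards, and exchange good and bad. The new sequence has
partial sums $t+X_{N-j}$, so it lies in $E_N$. It has $t$ more good steps than the
old one, so its probability is $(k-1)^{-t}$ times as large. This map is injective,
and therefore $\Pr[E_N]\ge(k-1)^{-t}/(12t+2)$.
\end{proof}

\begin{lemma}[Random starts]\label{lem:start}
Suppose an algorithm takes $y$ and $t$, runs in time $O^*(c^t)$, and for each
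fixed $z^*\in\Omega$ with $d(y,z^*)=t$ prints a solution within distance
$\lambda t$ of $z^*$ with probability at least $1/2$. Then $\Omega$ has a
$(\gamma_c(\tau),\lambda\tau)$-sampler for every $0<\tau\le1/(c+1)$.
\end{lemma}

\begin{proof}
Let $Q$ have dimension $m$, and let $t=\lfloor\tau m\rfloor$. A uniform point of
$Q$ is at distance $t$ from $z^*\in Q$ with probability
$q=\binom mt2^{-m}\ge2^{(H(\tau)-1)m}/\poly(n)$. Run the algorithm from
$\lceil2/q\rceil$ such points. This succeeds with probability at least $1-1/e$ and
takes time $O^*(c^t/q)\le O^*(\gamma_c(\tau)^m)$.
\end{proof}

Running the walk of Lemma~\ref{lem:walk} $(12t+2)(k-1)^t$ times and printing all
solutions found meets this hypothesis with $c=k-1$ and $\lambda=1$. So a $k$-CNF
formula has a \emph{$(\gamma_{k-1}(\tau),\tau)$-sampler} for every
$0<\tau\le1/k$.

\section{From samplers to dispersion}\label{sec:disp}

\subsection{Anchoring and farthest point oracles}

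\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
For each $a\in A$ and each $m\in\{0,\dots,n\}$, run the sampler on
$\lceil\gamma^{n-m}\rceil$ independent, uniformly random $m$-dimensional subcubes
through $a$. Repeat all of this $6n$ times. The time is $O^*(|A|\gamma^n)$.

Let $a$ be an anchor closest to $z^*$. Put $r=d(a,z^*)$, $K=\gamma/(\gamma-1)$ and
$m=\min\{n,\lfloor Kr\rfloor\}\ge r$. Generate a random subcube $Q$ through $a$ by
fixing one random coordinate at a time. We have $z^*\in Q$ if we never fix one of
the $r$ coordinates where $a$ and $z^*$ differ. Every integer $j$ with $m<j\le n$
exceeds $Kr$, so
\begin{equation}\label{eq:subcube}
\Pr[z^*\in Q]=\prod_{j=m+1}^n\Bigl(1-\frac rj\Bigr)\ge\Bigl(1-\frac1K\Bigr)^{n-m}=\gamma^{m-n}.
\end{equation}
Thus each run for this $a$ and $m$ prints, with probability at least
$\gamma^{m-n}/2$, a solution $z$ with $d(z,z^*)\le\varepsilon m\le\delta r$. All
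runs fail with probability at most $e^{-3n}\le2^{-4n}$. Since $r\le d(a',z^*)$ for
every $a'\in A$, the triangle inequality finishes the proof.
\end{proof}

A \emph{$\delta$-oracle} takes a multiset $S$ of at most $s$ points and, with
probability at least $1-2^{-4n}$, returns a solution $z$ with
$d(S,z)\ge(1-\delta)\max_{z'\in\Omega}d(S,z')$. Lemma~\ref{lem:anchor} with $A=S$
gives one, by keeping the best solution printed. It runs in time $O^*(s\gamma^n)$,
because $d(S,z)$ can be computed from the number of ones that $S$ has in each
coordinate. Likewise, by Lemma~\ref{lem:ppz}(b), keeping the best of
$\lceil6n\,2^{(1-1/k)n}\rceil$ iterations of PPZ gives a $(1/k)$-oracle.

\subsection{Selecting \texorpdfstring{$s$}{s} solutions}

\begin{lemma}[Min dispersion]\label{lem:min}
In the setting of Lemma~\ref{lem:anchor}, if $\delta<1$ then $\Min(\delta)$ can be
solved in time $O^*(s^3\gamma^n)$.
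\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and repeat the following $s$ times. Apply
Lemma~\ref{lem:anchor} with $A=S\cup\{\mathbf0\}$. Among the printed solutions with
weight in $[(1-\delta)W_1,(1+\delta)W_2]$, add to $S$ one whose minimum distance to
$S$ is largest (any one, if $S=\emptyset$). Each round takes time
$O^*(s^2\gamma^n)$.

Let $S^*$ be a set of $s$ solutions with weights in $[W_1,W_2]$ and
$\PD(S^*)=\Delta$. A point of $S$ is at distance less than $\Delta/2$ from at most
one point of $S^*$. So while $|S|<s$, some $z^*\in S^*$ is at distance at least
$\Delta/2$ from all of $S$. The solution that Lemma~\ref{lem:anchor} provides for
$z^*$ has an allowed weight and is at distance at least $(1-\delta)\Delta/2$ from
all of $S$. The same is then true of the solution added. As $s\le2^n$, the total
failure probability is $o(1)$.
\end{proof}

\begin{lemma}[Sum dispersion]\label{lem:sum}
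$\Sum(\delta)$ can be solved with $O(s^2n)$ calls to a $\delta$-oracle and $O^*(s)$
further time per call.
\end{lemma}

\begin{proof}
Start with $s$ copies of a solution, obtained from one call. In each round, add
the oracle's answer $z$ for $S$, and then delete a point with the least total
distance to the other $s$ points. If this increases $\SPD$, continue with the new
multiset. Otherwise output $S$. The value is an integer below $s^2n$, which bounds
the number of rounds. If $s\le2^n$, all calls succeed with probability $1-o(1)$.
If $s>2^n$, we replace the oracle by exhaustive search, which takes time $O^*(s)$.

Consider the last round. Put $P=\SPD(S)$ and $D=d(S,z)$. After $z$ is added, the
total distances of the $s+1$ points sum to $2(P+D)$. The deletion therefore leaves
value at least $\frac{s-1}{s+1}(P+D)$. This is at most $P$, so $(s-1)D\le2P$.

Let $S^*$ be an optimal multiset, with value $P^*$, and let
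$C=\sum_{b\in S^*}d(S,b)$. The oracle's guarantee gives $sD\ge(1-\delta)C$. We
claim that
\begin{equation}\label{eq:cross}
(s-1)C\ \ge\ sP^*+(s-2)P.
\end{equation}
A coordinate in which $S$ has $p$ ones and $S^*$ has $q$ ones contributes
$p(s-q)+q(s-p)$ to $C$, $p(s-p)$ to $P$, and $q(s-q)$ to $P^*$. Its contribution to
the left side minus the right side of~\eqref{eq:cross} is
\[
(s-1)(p-q)^2+(p-q)(s-p-q).
\]
This is nonnegative, because $p\ne q$ implies $|p-q|\ge1$ and $|s-p-q|\le s-1$.
Combining the three inequalities gives $2sP\ge(1-\delta)\bigl(sP^*+(s-2)P\bigr)$,
which rearranges to $P\ge\rho(\delta,s)P^*$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ppz} and~\ref{thm:sch}}

For Theorem~\ref{thm:ppz}, apply Lemma~\ref{lem:sum} to the $(1/k)$-oracle and
Lemma~\ref{lem:min} to the $(2^{1-1/k},1/k)$-sampler. For this sampler,
$\varepsilon\gamma/(\gamma-1)=1/\bigl(k(1-2^{1/k-1})\bigr)$, which is less than $1$
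when $k\ge3$.

For Theorem~\ref{thm:sch}, use the $(\gamma,\tau)$-sampler with
$\gamma=\gamma_{k-1}(\tau)$. Since $\gamma\ge2-2/k$, we have
$\tau\gamma/(\gamma-1)\le2\tau\frac{k-1}{k-2}=\delta$. Apply Lemma~\ref{lem:min},
and apply Lemma~\ref{lem:sum} to the oracle given by Lemma~\ref{lem:anchor}.\qed

\subsection{Comparison with the earlier bounds}\label{sec:compare}

Lemma~1 of~\cite{ABGLS} follows from Lemma~\ref{lem:ppz}(b) with $|S|=1$. Their
Lemma~2 follows from Lemma~\ref{lem:anchor} with one anchor and the Sch\"oning
sampler at $\tau=1/k$, because $2-2/k\le2^{1-1/(k\ln2)}$. The other comparisons are
as follows.
\begin{itemize}
\item \emph{Sum dispersion.} The factor $\rho(\delta,s)$ decreases in $\delta$. It
is at least each of
\[
\frac{1-\delta}2,\qquad
\frac{(1-\delta)(s-1)}{(1+\delta)s+1-\delta},\qquad
\frac{1-\delta}{1+\delta}\cdot\frac s{s+2},
\]
as one sees by taking reciprocals. The first two are the factors in the full
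theorems of~\cite{ABGLS}, where $\delta=2/(k+1)$ for PPZ. The third, with
$\delta=1/k$, is the entry in Table~\ref{tab}.

\item \emph{Min dispersion by PPZ.} For $x=1-2^{1/k-1}<1/2$ we have
$H(x)\ge-\log_2(1-x)=1-1/k$. Hence $x\ge H^{-1}(1-1/k)$.

\item \emph{The trade-off.} For error $\delta_0\le\min\{1,4(k-1)/(k-2)^2\}$,
Section~4 of~\cite{ABGLS} has exponential factor $\gamma_{k-1}(\tau)^n$ with
$\tau=\delta_0/\bigl(2\delta_0+4\frac{k-1}{k-2}\bigr)\le1/k$. For this $\tau$,
Theorem~\ref{thm:sch} has $\delta<\delta_0/2$. Their Appendix~A, for $k\ge2$, has
$\gamma_k(\tau)^n$ with $\tau=\delta_0/(2\delta_0+4)\le1/(k+1)$. For this $\tau$,
Theorem~\ref{thm:sch} with clause width $\max\{k,3\}$ is at least as fast and has
$\delta\le4\tau<\delta_0$.
\end{itemize}

\section{Applications to optimization problems}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
In the CNF case we may assume $k\ge3$, and Lemma~\ref{lem:start} applies with
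$c=k-1$ and $\lambda=1$. In the other case, suppose $d(y,z^*)=t$. Then $y\cup z^*$
is feasible, so the extension algorithm returns a solution within distance $t$ of
$y$, and hence within $2t$ of $z^*$. So Lemma~\ref{lem:start} applies with
$\lambda=2$. In both cases $\gamma=\gamma_c(\tau)<2$, and
$\delta=\lambda\tau\gamma/(\gamma-1)\le4c\tau/(c-1)$. Choose $\tau$ so that
$\delta\le\eta/3$.

Apply Lemma~\ref{lem:anchor} with $A=\{\mathbf0\}$, and let $W$ be the least weight
printed. With probability $1-o(1)$ we have $\OPT\le W\le(1+\delta)\OPT$. Now solve
$\Min(\delta)$ for the interval $[0,W]$, which contains the weight of every optimal
set. The output has weights at most $(1+\delta)^2\OPT\le(1+\eta)\OPT$. For
maximization, take the largest weight $W$ printed and the interval $[W,n]$.
\end{proof}

The feasible sets of \textsc{Vertex Cover} and \textsc{Independent Set} are the
solutions of a $2$-CNF formula with one clause per edge. Those of
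\textsc{$k$-Hitting Set} are the solutions of a $k$-CNF formula with one clause per
set. \textsc{Feedback Vertex Set}, \textsc{Multicut on Trees} and \textsc{Interval
Vertex Deletion} are closed under supersets and have extension algorithms with
bases $3.592$, $1.5538$ and $8$, respectively; see~\cite{FGLS}. So
Theorem~\ref{thm:bi} applies to all of them.

\subsection{Numerical running times}

Table~1 of~\cite{ABGLS} lists running times for $\delta=1/2$, obtained from an
algorithm that takes the weight threshold as input. To recover these numbers we
improve the factor $\lambda=2$ above. This is not needed for
Theorems~\ref{thm:ppz}--\ref{thm:bi}.

\begin{lemma}\label{lem:ext}
Suppose $\Omega$ is closed under supersets and has an extension algorithm with base
$c$. For $0<\tau\le1/(c+1)$ and $\gamma=\gamma_c(\tau)$, it has a
$(\gamma,(1+1/\gamma)\tau)$-sampler.
\end{lemma}

\begin{proof}
Let $Q$ have dimension $m$, and let $a\in Q$ have all free coordinates equal to
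$1$. For each $\ell\le m$, repeat the following
$\poly(n)\gamma^{m-\ell}2^{(1-H(\tau))\ell}$ times. Choose a random
$\ell$-dimensional subcube $Q'\subseteq Q$ through $a$ and a random $y\in Q'$, and
run the extension algorithm on $y$ for every $t\le\tau\ell$. The total time is
$O^*(\gamma^m)$.

Let $r=d(a,z^*)$ and $\ell=\min\{m,\lfloor r\gamma/(\gamma-1)\rfloor\}$.
By~\eqref{eq:subcube}, $z^*\in Q'$ with probability at least $\gamma^{\ell-m}$. In
that case $z^*$ has $r$ zeros and $\ell-r\le\ell/\gamma$ ones among the free
coordinates of $Q'$. With probability at least $2^{(H(\tau)-1)\ell}/\poly(n)$, the
point $y$ differs from $z^*$ in exactly $\lfloor\tau r\rfloor$ of these zeros and
$t=\lfloor\tau(\ell-r)\rfloor$ of these ones. The extension algorithm then returns
a solution within distance $t$ of $y$, and so within $\tau\ell+\tau\ell/\gamma$ of
$z^*$.
\end{proof}

Take $\tau=1/10$ and $3/2\le c\le9$. Then $\gamma\approx1.445\,c^{1/10}$ is at
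least $3/2$, so $\delta=\tau\frac{\gamma+1}{\gamma-1}\le1/2$. Thus $\Min(1/2)$ can
be solved in time $O^*(s^3\gamma^n)$, and this $\gamma$ is the base listed
in~\cite{ABGLS}. For the three problems above it is about $1.642$, $1.510$ and
$1.779$. For \textsc{Vertex Cover} and \textsc{Independent Set},
Theorem~\ref{thm:sch} with $k=3$ and $\tau=1/10$ gives their base $1.5486$ with
$\delta=2/5$. If the optimum is not supplied as the threshold, the weight guarantee
is squared, as in the proof of Theorem~\ref{thm:bi}.

\begin{remark}
Section~5.2 of~\cite{ABGLS} also states a trade-off for an arbitrary local search
that returns a solution within distance $\alpha t$ of its start.
Lemma~\ref{lem:start} with $\lambda=1+\alpha$ improves the error at the fast end of
that curve from $\frac{2(1+\alpha)}{c-1}$ to $\frac{2c(1+\alpha)}{c^2-1}$. We do
not claim all of its intermediate points in this generality. Their derivation
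asserts that a certain function is increasing on an interval. In the notation used
there, its logarithmic derivative at the right endpoint is
$\beta\ln\frac{c\beta}{2+\beta}$, which is negative for $\beta<2/(c-1)$. For
$k$-SAT, Theorem~\ref{thm:sch} proves the whole curve without this step.
\end{remark}

\end{document}
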